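\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\dt}{\,\mathrm dt}

\begin{document}
\title[Gradient bounds without ellipticity]{Gradient bounds for parabolic systems of Uhlenbeck type without ellipticity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded $\phi$-caloric maps have a locally bounded gradient whenever the N-function $\phi$ and its conjugate satisfy the $\Delta_2$-condition. Nothing is assumed about $\phi''$, and all growth exponents above $1$ are allowed. The result is new even for stationary solutions. We also find the exact condition on $\phi$ under which every weak solution is Lipschitz in space, and we show that the estimate of Diening, Scharle and Schwarzacher holds without their assumption $\phi''(s)s\eqsim\phi'(s)$.

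The main step is a De Giorgi iteration in which compensated integrability and a Monge--Amp\`ere barrier replace the Sobolev inequality.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the local Lipschitz regularity of \emph{$\phi$-caloric functions}, that is, of solutions $u:J\times\Omega\to\R^N$ of
\begin{equation}\label{eq:pde}
\partial_tu-\Div\Big(\frac{\phi'(|\nabla u|)}{|\nabla u|}\nabla u\Big)=0 .
\end{equation}
Here $J$ is an open interval, $\Omega\subset\R^n$ is open, $n\ge2$, $N\ge1$, and $\phi$ is an N-function with conjugate $\phi^*$. The choice $\phi(s)=s^p/p$ gives the $p$-caloric functions.

We allow $\phi'$ to have jumps. Accordingly, a map $u\in L^\infty_\loc(J,L^2_\loc(\Omega))$ with $\nabla u\in L^1_\loc$ is a \emph{weak solution} if there is a matrix field $Z$ such that
\begin{equation}\label{eq:weak}
\partial_tu=\Div Z\ \text{ in distributions},\qquad
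\phi(|\nabla u|)+\phi^*(|Z|)=Z:\nabla u\in L^1_\loc .
\end{equation}
For differentiable $\phi$ with the $\Delta_2$-condition this is the usual notion.

The regularity theory of such systems began with Uhlenbeck \cite{Uhl} in the elliptic case. DiBenedetto and Friedman \cite{DF,DiB} proved that $p$-caloric functions have H\"older continuous gradients for $p>\frac{2n}{n+2}$. Smaller $p$ require extra integrability of the solution, see Choe \cite{Choe}.

For Orlicz growth the theory has been built on the ellipticity condition
\begin{equation}\label{eq:ell}
\phi''(s)\,s\eqsim\phi'(s).
\end{equation}
Under \eqref{eq:ell} and a continuity condition on $\phi''$, Lieberman \cite{Lie} showed that bounded gradients are H\"older continuous. Diening, Scharle and Schwarzacher \cite{DSS} proved the gradient bound, assuming \eqref{eq:ell}, that $\nabla u\in L^2_\loc$, and that $\phi(s)^{n/2}s^{2-n}$ is almost increasing. Ok, Scilla and Stroffolini \cite{OSS} removed the assumption $\nabla u\in L^2_\loc$ when $p-1\le s\phi''(s)/\phi'(s)\le q-1$ with $p>\frac{2n}{n+2}$. For scalar equations see \cite{BL,Ant}.

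Much less is known if one assumes only convexity and growth of $\phi$, even for stationary solutions. The Lipschitz estimates of Marcellini and Papi \cite{MP} allow very general growth but need control of $\phi''$. Ok \cite{Ok} recently proved that the $\Delta_2$-condition for $\phi$ and $\phi^*$ gives $\nabla u\in L^s_\loc$ for all $s<\infty$ in the elliptic case. He obtained $s=\infty$ under the further hypothesis that $\phi'(s)/s^{p-1}$ is increasing for some $p>1$, which is the lower bound in \eqref{eq:ell}.

We remove both bounds in \eqref{eq:ell}, as well as the restriction on the exponents. The difficulty is that the energy inequality no longer controls the full gradient of any function of $v=|\nabla u|$. It controls $\nabla\phi'(v)$ in some directions and $\nabla v$ in the complementary ones. If $\phi'$ is a staircase, these two pieces of information concern disjoint sets of levels. We combine them by means of Serre's inequality for positive tensors \cite{Serre} and a convex barrier, which we derive from a lemma of Krylov \cite{Kry}.

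\section{Notations and main results}

We write $f\lesssim g$ if $f\le c\,g$, and $f\eqsim g$ if $f\lesssim g\lesssim f$. A function $f$ is \emph{almost increasing} if $f(s_1)\lesssim f(s_2)$ for $s_1\le s_2$. Suprema are essential suprema, $z=(t,x)$, and $n'=\frac n{n-1}$. For a cylinder $Q=(t-\alpha R^2,t]\times B_R(x)$ we put $\theta Q=(t-\theta\alpha R^2,t]\times B_{\theta R}(x)$.

An N-function is a convex function $\phi:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, such that $\phi(s)/s$ tends to $0$ at $0$ and to $\infty$ at $\infty$. We denote its right derivative by $\phi'$ and set
\[
G(s):=s\phi'(s)-\phi(s)=\phi^*(\phi'(s)).
\]

\begin{assumption}\label{ass}
$\phi$ is an N-function, and there is $L\ge2$ such that
\begin{equation}\label{eq:ass}
L^{-1}\le G(s)/\phi(s)\le L\qquad\text{for all }s>0.
\end{equation}
\end{assumption}

This is equivalent to the $\Delta_2$-condition for $\phi$ and $\phi^*$. It gives
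\begin{equation}\label{eq:pq}
\theta^{1+1/L}\phi(s)\le\phi(\theta s)\le\theta^{1+L}\phi(s)\qquad\text{for }\theta\ge1.
\end{equation}
The derivative $\phi'$ may be a step function or a singular function. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\phi$ satisfy Assumption~\ref{ass} and let $u$ be a locally bounded weak solution of \eqref{eq:pde}. Then $\nabla u$ is locally bounded. If $2Q\Subset J\times\Omega$ and $|u-b|\le\omega$ on $2Q$ for some $b\in\R^N$, then
\begin{equation}\label{eq:main}
\sup_Q\phi(|\nabla u|)\le c(n,L)\Big(\phi\Big(\frac\omega R\Big)+\frac{\omega^2}{\alpha R^2}\Big).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:grad}. Estimate \eqref{eq:main} is a pointwise form of the Caccioppoli inequality and has no scaling deficit. For the $p$-Laplacian, estimates of this form are known, see \cite{BDGLS}.

The next theorem says exactly when boundedness follows from integrability.

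\begin{theorem}\label{thm:sharp}
Let $\phi$ satisfy Assumption~\ref{ass}, let $\nu\in[2,\infty)$, and consider the condition
\begin{equation}\label{eq:crit}
\liminf_{s\to\infty}\phi(s)\,s^{-\frac{2n}{n+\nu}}>0.
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:crit} holds, then $u$ and $\nabla u$ are locally bounded for every weak solution with $u(t)\in L^\nu_\loc(\Omega)$ for almost every $t$.
\item[(b)] If \eqref{eq:crit} fails, there is a scalar weak solution $u\in L^\infty(0,\infty;L^\nu_\loc(\R^n))$ such that $u(t)$ and $\nabla u(t)$ are unbounded on every ball for every $t>0$. If $\nu=\frac{2n}{n-2}$, it also satisfies $\nabla u\in L^\infty(0,\infty;L^2_\loc(\R^n))$.
\end{enumerate}
\end{theorem}

Put $\rho(s):=\phi(s)^{n/2}s^{2-n}$. The choices $\nu=2$ and, for $n\ge3$, $\nu=\frac{2n}{n-2}$ give two characterizations.

\begin{corollary}\label{cor:iff}
Let $\phi$ satisfy Assumption~\ref{ass}.
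\begin{enumerate}
\item[(a)] All weak solutions have locally bounded gradients if and only if
$\liminf_{s\to\infty}\phi(s)s^{-2n/(n+2)}>0$.
\item[(b)] All weak solutions with $\nabla u\in L^2_\loc$ have locally bounded gradients if and only if $\liminf_{s\to\infty}\rho(s)>0$.
\end{enumerate}
\end{corollary}

For $p$-caloric functions \eqref{eq:crit} reads $n(p-2)+p\nu\ge0$. The strict inequality is the classical condition, and unbounded solutions for $p<\frac{2n}{n+2}$ are well known, see \cite{DiB,BDGL}. At $p=\frac{2n}{n+2}$, boundedness of scalar solutions is proved in \cite{CHSS}, while the vectorial case is left open in \cite[Section~1]{BDGL}.

We also recover the estimate of \cite[Theorem~2.2]{DSS} without \eqref{eq:ell}.

\begin{theorem}\label{thm:DSS}
Let $\phi$ satisfy Assumption~\ref{ass}, let $\rho$ be almost increasing, and let $u$ be a weak solution with $\nabla u\in L^2_\loc$. If $2Q\Subset J\times\Omega$, then
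\begin{equation}\label{eq:DSS}
\min\Big\{\sup_Q\frac{\rho(|\nabla u|)}{\alpha^{\frac{2-n}2}},\ \sup_Q\frac{|\nabla u|^2}\alpha\Big\}\le c\fint_{2Q}\frac{|\nabla u|^2}\alpha+\phi(|\nabla u|)\dz .
\end{equation}
The constant depends only on $n$, $L$ and the almost monotonicity constant of $\rho$.
\end{theorem}

In the stationary case we obtain the conclusion of \cite[Theorem~1.4]{Ok} without its hypothesis on $\phi'$.

\begin{theorem}\label{thm:elliptic}
Let $\phi$ satisfy Assumption~\ref{ass}. Every local minimizer $u:\Omega\to\R^N$ of $\int\phi(|\nabla u|)\dx$ is locally Lipschitz, and for all balls with $2B\Subset\Omega$
\[
\sup_B\phi(|\nabla u|)\le c(n,L)\fint_{2B}\phi(|\nabla u|)\dx .
\]
\end{theorem}

\begin{remark}
Lipschitz continuity is the best possible regularity under Assumption~\ref{ass}. If $\phi$ is affine on $[a,b]$, then every scalar $u=u(x_1)$ with $a\le u'\le b$ is a solution. If instead $\phi$ satisfies the hypotheses of \cite{Lie}, then the gradients in Theorems~\ref{thm:main} and~\ref{thm:sharp}(a) are H\"older continuous by that paper.
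\end{remark}

Finally, neither of the two $\Delta_2$-conditions is needed in full.

\begin{theorem}\label{thm:beta}
There is $\beta=\beta(n)>0$ such that locally bounded weak solutions have locally bounded gradients whenever the N-function $\phi$ satisfies, for some $L\ge2$,
\begin{equation}\label{eq:beta}
L^{-1}(1+s)^{-\beta}\le G(s)/\phi(s)\le L(1+s)^\beta\qquad\text{for all }s>0.
\end{equation}
\end{theorem}

This covers $s\log(1+s)$, $s\log\log(e+s)$ and $s^2\exp(s^\beta)$. We do not know whether the conclusion holds for every N-function.

\section{Approximation and differentiability}

We call $(\phi,u)$ a \emph{regular pair} on a cylinder if $\phi$ is a smooth N-function with $\phi''>0$ and $u$ is a smooth solution of \eqref{eq:pde} there. We always write $v=|\nabla u|$.

We first reduce to regular pairs. Since $\phi$ need not be strictly convex, we compare only the sizes of the gradients, as is done for minimizers in \cite{Ok}.

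\begin{lemma}\label{lem:approx}
Let $\phi$ satisfy \eqref{eq:beta} with some $\beta\in[0,1]$, let $u$ be a weak solution, and let $2Q\Subset J\times\Omega$. There are regular pairs $(\phi_m,u_m)$ on $\frac74Q$ with the following properties.
\begin{enumerate}
\item[(a)] $\phi_m\to\phi$ locally uniformly, and $\phi_m$ satisfies \eqref{eq:beta} with a constant $L'=L'(L)$. If $\beta=0$ and $\rho$ is almost increasing, so are the corresponding $\rho_m$, uniformly in $m$.
\item[(b)] $\sup|u_m|\le\sup_{2Q}|u|$.
\item[(c)] For almost every $z$ the sequence $|\nabla u_m(z)|$ is bounded. If $s\le s'$ are the number $v(z)$ and an accumulation point of this sequence, in either order, then $s'\le L^2(1+s')^{2\beta}s$.
\item[(d)] If $u$ and $Z$ do not depend on $t$, the $u_m$ can be chosen independent of $t$, with $\limsup_m\int\phi_m(|\nabla u_m|)\dx\le\int\phi(v)\dx$ on the base of $\frac74Q$.
\end{enumerate}
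\end{lemma}

\begin{proof}
For $\eps\in(0,1)$ define $\hat\phi$ by requiring that $\hat\phi(0)=0$, that $\hat\phi'=\phi'$ on $[\eps,1/\eps]$, and that $\hat\phi'(s)/s$ is constant on $(0,\eps]$ and on $[1/\eps,\infty)$. On $(0,\eps]$ we have $\hat G=\hat\phi$. On $[\eps,1/\eps]$,
\[
\hat\phi=\phi+\tfrac12(G(\eps)-\phi(\eps))\eqsim\phi,\qquad
\hat G=G+\tfrac12(\phi(\eps)-G(\eps))\eqsim G.
\]
Beyond $1/\eps$ we have $\hat G'=\hat\phi'$, so $\hat G/\hat\phi$ moves monotonically towards $1$. Hence $\hat\phi$ satisfies \eqref{eq:beta} uniformly in $\eps$. If $\beta=0$, then $\hat\phi(s)\eqsim s\hat\phi'(s)$, which is a multiple of $s^2$ on each outer interval. So almost monotonicity of $\phi(s)s^{4/n-2}$ is inherited as well. Both properties pass to
\[
\phi^{(\eps)}(s):=\int\hat\phi(\theta s)\kappa_\eps(\theta)\,\mathrm d\theta+\eps s^2,
\]
where $\kappa_\eps\in C_0^\infty(1,1+\eps)$ is a probability density. This function is smooth, and its second derivative is positive and is constant near $0$ and near $\infty$. As $\eps\to0$, it converges to $\phi$ and its conjugate converges to $\phi^*$, both locally uniformly.

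Let $\bar u_m,\bar Z_m$ be space-time mollifications of $u,Z$ that use only earlier times, with small radii tending to $0$. Put $\Gamma(\zeta,Y):=\phi(|\zeta|)+\phi^*(|Y|)-Y:\zeta\ge0$. Then $\Gamma(\nabla\bar u_m,\bar Z_m)\to0$ almost everywhere. By the inequalities of Young and Jensen, this function is at most twice the mollification of $Z:\nabla u$. Hence it tends to $0$ in $L^1(\frac74Q)$.

Choose $\phi_m=\phi^{(\eps_m)}$ with $\eps_m\to0$ so fast that $|\phi_m-\phi|+|\phi_m^*-\phi^*|\le1/m$ on the ranges of $|\nabla\bar u_m|$ and $|\bar Z_m|$. Define $\Gamma_m$ from $\phi_m$. Let $u_m$ be $\phi_m$-caloric in $\frac74Q$ and equal to $\bar u_m$ on the parabolic boundary. This problem is uniformly parabolic with quadratic growth. By \cite[Theorem~2.2]{DSS} and \cite[Corollary~2.1]{Lie}, $\nabla u_m$ is locally H\"older continuous, and Schauder theory shows that $u_m$ is smooth. The maximum principle for $|u_m|$ gives (b).

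Since $\partial_t\bar u_m=\Div\bar Z_m$, testing with $u_m-\bar u_m$ and using convexity gives
\[
\int_{\frac74Q}\Gamma_m(\nabla u_m,\bar Z_m)\dz\le\int_{\frac74Q}\Gamma_m(\nabla\bar u_m,\bar Z_m)\dz\to0 .
\]
Along a subsequence, $\Gamma_m(\nabla u_m,\bar Z_m)\to0$ and $\bar Z_m\to Z$ almost everywhere. At such a point $\nabla u_m$ is bounded, because $\phi$ is superlinear. Every accumulation point $\zeta$ satisfies $\Gamma(\zeta,Z)=0=\Gamma(\nabla u,Z)$. So $|Z|$ is a subgradient of $\phi$ at both $s$ and $s'$. If $s<s'$, then $\phi$ is affine on $[s,s']$, $s>0$, and $G$ is constant on $[s,s')$. Therefore
\[
\tfrac{s'}s\phi(s)\le\phi(s')\le L(1+s')^\beta G(s)\le L^2(1+s')^{2\beta}\phi(s),
\]
which is (c). For (d), solve the elliptic Dirichlet problem instead and use the minimality of $u_m$.
\end{proof}

From here to the end of the proof of Proposition~\ref{pro:key}, \emph{all hidden constants are bounded by $L^{c(n)}$}. This matters only for Theorem~\ref{thm:beta}.

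Let $(\phi,u)$ be a regular pair. On $\{v>0\}$ define
\[
g:=\phi'(v),\qquad\xi_i:=\partial_iu/v,\qquad M_{ik}:=\xi_i\cdot\xi_k,\qquad P:=I-M .
\]
The matrix $M$ is positive semidefinite with trace $1$, so $P$ is positive semidefinite too. We write $|a|_M^2=Ma\cdot a$, define $|a|_P$ likewise, and set
\[
D^2:=g^{-2}|\nabla g|_M^2+|\nabla\xi|^2 .
\]
The symmetry of $\nabla^2u$ gives $\partial_kv\,\xi_i-\partial_iv\,\xi_k=v(\partial_i\xi_k-\partial_k\xi_i)$. Squaring and summing over $i,k$ yields
\begin{equation}\label{eq:curl}
|\nabla v|_P^2\le2v^2|\nabla\xi|^2 .
\end{equation}
Now differentiate $\partial_tu=\sum_i\partial_i(g\xi_i)$ with respect to $x_k$, multiply by $\partial_ku$ and sum over $k$. Since $\sum_i\xi_i\cdot\partial_k\xi_i=0$ and $v\sum_k\xi_k\cdot\partial_k\xi_i=(P\nabla v)_i$, we get
\begin{equation}\label{eq:id}
v\,\partial_tv-\Div F+\nabla g\cdot\nabla v+gv|\nabla\xi|^2=0,\qquad F:=vM\nabla g+gP\nabla v .
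\end{equation}
Note that $|F|\le3gvD$ and that $\nabla g$ is a positive multiple of $\nabla v$.

The next estimate takes the place of \cite[Corollary~3.6]{DSS}. In the elliptic case, a bound for $\nabla\xi$ that does not involve $\phi''$ is the key tool of \cite{Ok}.

\begin{theorem}\label{thm:energy}
Let $(\phi,u)$ be regular on $\overline Q$, with $G\le L\phi$ on $(0,\sup_Qv]$. Let $\eta\ge0$ be Lipschitz and vanish on the parabolic boundary of $Q$. Then for all $k,\delta>0$
\begin{align*}
\sup_t\int(v^2-k^2)_+\eta^2\dx&+\int_{\{v>k\}}\phi(v)D^2\eta^2\dz
+\frac1\delta\int_{\{0<g-\phi'(k)<\delta\}}v|\nabla g|_M^2\eta^2\dz\\
&\lesssim\int_{\{v>k\}}\phi(v)|\nabla\eta|^2+v^2\eta\,(\partial_t\eta)_+\dz .
\end{align*}
\end{theorem}

\begin{proof}
Put
\[
b(s):=\Big(\frac{s\phi'(s)}{\phi(s)}\Big)^{\frac1{4L}},\qquad
f(s):=\min\Big\{1,\frac{(\phi'(s)-\phi'(k))_+}\delta\Big\}.
\]
On $(0,\sup_Qv]$ we have $1\le b\le2$. With $a:=G(v)/\phi(v)\in[0,L]$ we have $4L\,\nabla\log b(v)=\nabla g/g-a\nabla v/v$. By \eqref{eq:curl},
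\begin{align*}
F\cdot\nabla\log b(v)&=\frac1{4L}\Big(\frac vg|\nabla g|_M^2+P\nabla v\cdot\nabla g-aM\nabla g\cdot\nabla v-a\frac gv|\nabla v|_P^2\Big)\\
&\ge\frac1{4L}\frac vg|\nabla g|_M^2-\frac14\nabla g\cdot\nabla v-\frac12gv|\nabla\xi|^2 .
\end{align*}
Test \eqref{eq:id} with $b(v)f(v)\eta^2$ and let $H(s):=\int_0^s\tau b(\tau)f(\tau)\,\mathrm d\tau$. We obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int H(v)\eta^2\dx&+\int\Big(\frac{gvD^2}{4L}f(v)+F\cdot\nabla f(v)\Big)b(v)\eta^2\dx\\
&\le\int12\,gvDf(v)\,\eta|\nabla\eta|+2H(v)\eta\,\partial_t\eta\dx .
\end{align*}
Here $F\cdot\nabla f(v)\ge\delta^{-1}v|\nabla g|_M^2\chi_{\{0<g-\phi'(k)<\delta\}}$, $H(v)\le v^2\chi_{\{v>k\}}$ and $gv\eqsim\phi(v)$. Young's inequality and integration in time bound the third term of the claim. Letting $\delta\to0$ bounds the first two.
\end{proof}

We use the following inequality of Serre \cite[Section~2]{Serre}. If $A$ is a compactly supported Lipschitz field of symmetric positive semidefinite matrices on $\R^n$, then
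\begin{equation}\label{eq:serre}
\int(\det A)^{\frac1{n-1}}\dx\le c(n)\Big(\int|\Div A|\dx\Big)^{n'} .
\end{equation}

\begin{lemma}\label{lem:sob}
Let $(\phi,u)$ and $\eta$ be as in Theorem~\ref{thm:energy}, let $k>0$ and $h,\delta\in(0,1]$. At each time,
\[
\big|\{v\ge(1+h)k,\ g\ge(1+\delta)\phi'(k),\ \eta=1\}\big|
\lesssim\Big(\frac1{h\delta}\int_{\{v>k\}}\eta\,(\eta D+|\nabla\eta|)\dx\Big)^{n'} .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:serre} to $A=\eta^2(T_1M+T_2P)$, where
\[
T_1=\min\Big\{1,\frac{(g-\phi'(k))_+}{\delta\phi'(k)}\Big\},\qquad
T_2=\min\Big\{1,\frac{(v-k)_+}{hk}\Big\}.
\]
On the set to be estimated, $A=I$. The derivatives of $T_1,T_2$ enter $\Div A$ only through $M\nabla T_1$ and $P\nabla T_2$. We have $|M\nabla T_1|\lesssim D/\delta$, $|\Div M|\lesssim D$ and, by \eqref{eq:curl}, $|P\nabla T_2|\lesssim D/h$.
\end{proof}

\section{$L^\infty$-bounds of the gradient}\label{sec:grad}

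Lemma~\ref{lem:sob} alone does not close a De Giorgi iteration, since $\phi'$ may hardly increase between two consecutive levels. A barrier supplies the missing gain. Write $Q_r=(-r^2,0]\times B_r$.

We need Krylov's lemma \cite[Chapter~2, Section~2, Lemma~1]{Kry}, which rests on the parabolic Monge--Amp\`ere equation. Let $f\ge0$ be continuous with compact support in $C:=(-2,2)\times B_2$. Then there is a function $\Theta$ with $-c(n)\|f\|_{L^{n+1}}\le\Theta\le0$ such that, for all small $\tau$, the mollifications at scale $\tau$ satisfy
\begin{equation}\label{eq:krylov}
(\det a)^{\frac1{n+1}}f^{(\tau)}\le-\partial_t\Theta^{(\tau)}+a:\nabla^2\Theta^{(\tau)}\qquad\text{in }C
\end{equation}
for every symmetric matrix $a\ge0$. In particular, $\Theta^{(\tau)}$ is convex in $x$ and non-increasing in $t$ on $C$.

We call $\psi\in C^\infty(\overline{Q_1})$ \emph{admissible} if it is convex in $x$, non-increasing in $t$, and satisfies $-\frac14\le\psi\le0$ and $|\nabla\psi|\le1$.

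\begin{lemma}\label{lem:barrier}
Let $E\subset\overline{Q_{1/2}}$ be compact and $\eps>0$. Let $T$ be a Lipschitz field of symmetric positive semidefinite matrices on $\overline{Q_1}$ which vanishes for $|x|=1$, has trace $1$ near $E$, and satisfies $\int_{Q_1}|\Div T|\dz\le\eps$. Then there is an admissible $\psi$ with
\[
\mathcal L\psi:=-\partial_t\psi+(I-T):\nabla^2\psi\ge c(n)^{-1}\eps^{-1/n}\qquad\text{on }E .
\]
\end{lemma}

\begin{proof}
Let $K>0$ be such that no admissible $\psi$ satisfies $\mathcal L\psi>K$ on all of $E$. We must show $K\gtrsim\eps^{-1/n}$. The admissible functions form a convex set. By the Hahn--Banach theorem in $C(E)$, there is a probability measure $\mu$ on $E$ with $\int\mathcal L\psi\,\mathrm d\mu\le K$ for all admissible $\psi$.

Take a mollifier $\kappa$ supported in $(-\delta,0)\times B_\delta$ with $\delta$ small, and put
\[
\bar\mu:=\mu*\kappa,\qquad\bar P:=((I-T)\mu)*\kappa,\qquad A:=\bar P+\tfrac K\eps T .
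\]
At a point where $\bar\mu>0$, the matrix $T$ has trace $1$, and $\bar P/\bar\mu$ is positive semidefinite and differs from $I-T$ by at most $\frac14$. Let $e$ be a unit eigenvector for the largest eigenvalue of $T$. Then $T\ge\frac1ne\otimes e$, and the other eigenvalues of $T$ are at most $\frac12$. So $\bar P/\bar\mu\ge\frac14$ as a quadratic form on $e^\perp$. It follows that
\begin{equation}\label{eq:det}
\det(A/\bar\mu)\ge4^{1-n}\frac K{n\eps\bar\mu}.
\end{equation}

Apply Krylov's lemma to $f=\bar\mu^{1/(n+1)}$, which has norm $1$, and put $\psi=\Theta^{(\tau)}/(4c(n))$. By convexity $|\nabla\psi|\le1$ for $|x|\le\frac32$. So $\psi$ and its convolution with the reflection of $\kappa$ are admissible. The choice of $\mu$ and an integration by parts in the term with $T$ give
\[
\int_{Q_1}-\bar\mu\,\partial_t\psi+A:\nabla^2\psi\dz\le2K .
\]
The integrand is non-negative. Where $\bar\mu>0$ we use \eqref{eq:krylov} with $a=A/\bar\mu$, together with \eqref{eq:det}. As $\tau\to0$ we get $(K/\eps)^{1/(n+1)}\int\bar\mu\dz\lesssim K$. This is the claim.
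\end{proof}

We come to the central estimate. It is stated on the intrinsic cylinders of DiBenedetto,
\[
Q_r^\lambda(z):=\big(t-r^2\lambda^2/\phi(\lambda),\,t\big]\times B_r(x).
\]

\begin{proposition}\label{pro:key}
There is $\gamma=\gamma(n)\ge1$ with the following property. Let $(\phi,u)$ be regular on the closure of $Q_r^\lambda(z)$, let the inequalities \eqref{eq:ass} hold on $(0,2\lambda]$, and suppose that
\begin{equation}\label{eq:stop}
v(z)\ge\lambda,\qquad\phi(v)\le2\phi(\lambda)\ \text{ on }Q_r^\lambda(z).
\end{equation}
Then
\begin{equation}\label{eq:key}
\fint_{Q_r^\lambda(z)}\phi(v)\ge L^{-\gamma}\phi(\lambda)
\qquad\text{and}\qquad
\sup_{Q_r^\lambda(z)}|u|\ge L^{-\gamma}\lambda r .
\end{equation}
\end{proposition}

\begin{proof}
Rescale the cylinder to $Q_1$, divide $u$ by $\lambda r$, and replace $\phi$ by $\phi(\lambda\,\cdot)/\phi(\lambda)$. We may thus assume $z=0$ and $r=\lambda=\phi(1)=1$. Put $y:=\phi(v)\le2$ and define $s_0,s_1$ by $\phi(s_0)=\frac1{8L^2}$ and $\phi(s_1)=\frac14$. Then
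\begin{equation}\label{eq:window}
s\eqsim\phi(s)\eqsim\phi'(s)\eqsim1\qquad\text{for }s_0\le s\le\phi^{-1}(2).
\end{equation}
Let $Y_0:=|Q_1\cap\{v>s_0\}|$. In Steps 1--4 we assume $Y_0\le L^{-c}$ with a large $c=c(n)$ and derive a contradiction. This proves the first inequality in \eqref{eq:key}.

\emph{Step 1: the barrier.} Since $G'(s)=s\phi''(s)$ and $s_1\le1$,
\[
\phi'(s_1)-\phi'(s_0)\ge G(s_1)-G(s_0)\ge\tfrac1{8L}.
\]
Let $E:=\overline{Q_{1/2}}\cap\{y\ge\frac14\}$, let $\eta$ be a standard cut-off function equal to $1$ on $Q_{3/4}$, and put
\[
T:=\eta^2\min\{1,16L(g-\phi'(s_0))_+\}\,M .
\]
Then $T=M$ near $E$. By Theorem~\ref{thm:energy},
\[
\int_{Q_1}|\Div T|\dz\lesssim\int_{\{v>s_0\}}\eta D+1\dz\lesssim Y_0 .
\]
Lemma~\ref{lem:barrier} provides an admissible $\psi$ with
\begin{equation}\label{eq:gain}
-\partial_t\psi+P:\nabla^2\psi\gtrsim Y_0^{-1/n}\qquad\text{on }E .
\end{equation}
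Both terms on the left are non-negative. Define
\[
\Psi:=\psi-8(|x|^2-t),\qquad w:=y+\Psi,\qquad Y(\ell):=|\{w>\ell\}| .
\]
We have $\Psi\le0$, $|\nabla\Psi|\le17$ and $\partial_t\Psi\le8$, and $\Psi\le-2$ outside $Q_{1/2}$. Hence $\{w>\ell\}\subset E$ and $Y(\ell)\le Y_0$ for $\ell\ge\frac14$. Moreover $w(0)\ge\frac34$.

\emph{Step 2: testing with the barrier.} We claim that for $\ell\ge\frac14$
\begin{equation}\label{eq:step2}
\int_{Q_1}(w-\ell)_+\dz\lesssim\int_{\{w>\ell\}}|\nabla g|_M\dz .
\end{equation}
Test \eqref{eq:id} with $f:=(w-\ell)_+$. With $H(s,\sigma):=\int_0^s\tau(\phi(\tau)+\sigma-\ell)_+\,\mathrm d\tau$ we have
\[
fv\,\partial_tv=\partial_t[H(v,\Psi)]-H_\sigma(v,\Psi)\,\partial_t\Psi .
\]
By \eqref{eq:window},
\[
H_\sigma(v,\Psi)=\int_0^v\tau\chi_{\{\phi(\tau)>\ell-\Psi\}}\,\mathrm d\tau
\eqsim\int_0^v\phi'(\tau)\chi_{\{\phi(\tau)>\ell-\Psi\}}\,\mathrm d\tau=f .
\]
Since $H(v,\Psi)$ is non-negative and vanishes at $t=-1$, we obtain
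\[
\int fv\,\partial_tv\dz\ge\int f\,(-c^{-1}\partial_t\psi-c)\dz .
\]
Next, $F=vM\nabla g+P\nabla y$. So on $\{w>\ell\}$
\begin{align*}
F\cdot\nabla f&=vM\nabla g\cdot\nabla y+vM\nabla g\cdot\nabla\Psi+|\nabla f|_P^2-P\nabla\Psi\cdot\nabla f\\
&\ge-c|\nabla g|_M-P\nabla\Psi\cdot\nabla f .
\end{align*}
An integration by parts gives
\[
-\int P\nabla\Psi\cdot\nabla f\dz\ge\int f\,(P:\nabla^2\psi-c-c|\nabla\xi|)\dz .
\]
The remaining terms in \eqref{eq:id} contribute at least $c^{-1}\int f|\nabla\xi|^2\dz$, which absorbs the term with $|\nabla\xi|$ by Young's inequality. With \eqref{eq:gain} we arrive at
\[
\big(c^{-1}Y_0^{-1/n}-c\big)\int f\dz\le c\int_{\{w>\ell\}}|\nabla g|_M\dz .
\]
As $Y_0$ is small, \eqref{eq:step2} follows.

\emph{Step 3: a superlinear bound for $|\nabla g|_M$.} Let $k\ge\frac14$ and $h\in(0,1)$. Let $0\le\eta\le1$ be Lipschitz, vanish outside $Q_{1/2}$, and satisfy $|\nabla\eta|+(\partial_t\eta)_+\lesssim1/h$. Suppose that $|\{y>k,\ \eta>0\}|\le Y\le1$. We claim that
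\begin{equation}\label{eq:step3}
\int_{\{y>k+2h,\ \eta=1\}}|\nabla g|_M\dz\lesssim h^{-5}Y^{1+\kappa},\qquad\kappa:=\frac1{6(n-1)}.
\end{equation}
We may assume $k+2h<2$ and $Y>0$. Put $s:=\phi^{-1}(k+h)$ and $\delta:=Y^{2\kappa}$. Theorem~\ref{thm:energy} at the levels $\phi^{-1}(k)$ and $s$, together with \eqref{eq:window}, gives
\begin{gather}
\sup_t\int_{\{v>s\}}\eta^2\dx\lesssim h^{-3}Y,\qquad
\int_{\{v>s\}}(\eta D+|\nabla\eta|)^2\dz\lesssim h^{-2}Y,\label{eq:e1}\\
\int_{\{\phi'(s)<g<(1+\delta)\phi'(s)\}}|\nabla g|_M^2\eta^2\dz\lesssim\delta h^{-2}Y.\label{eq:e2}
\end{gather}
Split the domain of integration in \eqref{eq:step3} into the part $S$ where $g\ge(1+\delta)\phi'(s)$ and the rest. By \eqref{eq:e2} and the Cauchy--Schwarz inequality, the rest contributes at most $c\,h^{-1}\delta^{1/2}Y=c\,h^{-1}Y^{1+\kappa}$.

On $S$ we have $v\ge(1+h/c)s$. Lemma~\ref{lem:sob}, \eqref{eq:e1} and $n'\le2$ give
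\[
|S|\lesssim\bigg(\int_{-1}^0\Big(\frac1{h\delta}\int_{\{v>s\}}\eta(\eta D+|\nabla\eta|)\dx\Big)^2\dt\bigg)^{n'/2}\lesssim h^{-7}\delta^{-2}Y^{n'} .
\]
Since $n'=1+6\kappa$, the right-hand side equals $h^{-7}Y^{1+2\kappa}$. By \eqref{eq:e1} again, $S$ contributes at most $c\,|S|^{1/2}h^{-1}Y^{1/2}\lesssim h^{-5}Y^{1+\kappa}$. This proves \eqref{eq:step3}.

\emph{Step 4: the iteration.} Fix $\ell\ge\frac14$ and $h\in(0,1)$. For the integers $i\ge0$ with $k_i:=\ell+ih\le2$ put
\[
\eta_i:=\min\{1,(ih+\Psi)_+/h\}.
\]
These functions satisfy the conditions of Step 3, and $\{y>k_i,\ \eta_i>0\}\subset\{w>\ell\}$. At a point where $w>\ell+4h$, choose $i$ with $k_i+2h<y\le k_i+3h$. Then $ih+\Psi\ge w-\ell-3h>h$, so $\eta_i=1$ there. Thus $\{w>\ell+4h\}$ is covered by at most $3/h$ sets $\{y>k_i+2h,\ \eta_i=1\}$. By \eqref{eq:step2} at the level $\ell+4h$ and by \eqref{eq:step3},
\[
Y(\ell+5h)\lesssim h^{-7}Y(\ell)^{1+\kappa}.
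\]
Use this with the levels $\frac12-2^{-j-2}$, $j\ge0$. Since $Y(\frac14)\le Y_0$ is small, the iteration lemma \cite[Chapter~I, Lemma~4.1]{DiB} gives $Y(\frac12)=0$. But $w$ is continuous and $w(0)\ge\frac34$, a contradiction.

\emph{Step 5: the second inequality.} Let $\omega:=\sup_{Q_1}|u|$. Apply the first inequality on $Q_{1/2}$, and test \eqref{eq:pde} with $u\eta^2$ for a standard cut-off function $\eta$. As $g\lesssim1$, this gives $1\lesssim\int_{Q_{1/2}}\phi(v)\dz\lesssim\omega^2+\omega$. Hence $\omega\gtrsim1$.
\end{proof}

Cylinders with \eqref{eq:stop} are found by a standard point selection argument.

\begin{lemma}\label{lem:chain}
Let $(\phi,u)$ be regular on $\frac74Q$, and let $v(z_0)\ge\lambda_0>0$ at some $z_0\in Q$. Define $\lambda_j$ by $\phi(\lambda_j)=2^j\phi(\lambda_0)$, and let $r_j>0$ satisfy
\begin{equation}\label{eq:sums}
\sum_{j\ge0}r_j\le\frac R4,\qquad\sum_{j\ge0}\frac{r_j^2\lambda_j^2}{\phi(\lambda_j)}\le\frac{\alpha R^2}4 .
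\end{equation}
Then some cylinder $Q_{r_j}^{\lambda_j}(z_j)\subset\frac54Q$ satisfies \eqref{eq:stop}. If $u$ is stationary, the same holds for the bases of the cylinders without the second condition in \eqref{eq:sums}.
\end{lemma}

\begin{proof}
If $v(z_j)\ge\lambda_j$ and \eqref{eq:stop} fails, choose $z_{j+1}\in Q_{r_j}^{\lambda_j}(z_j)$ with $v(z_{j+1})\ge\lambda_{j+1}$. By \eqref{eq:sums} all these cylinders lie in $\frac54Q$, where $v$ is bounded. So the process stops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $b=0$ and $\omega>0$. By Lemma~\ref{lem:approx} with $\beta=0$ and by \eqref{eq:pq}, it suffices to treat a regular pair on $\frac74Q$ with $|u|\le\omega$. Let $z_0\in Q$ with $\lambda_0:=v(z_0)>0$, and put $r_j:=2L^\gamma\omega/\lambda_j$. If \eqref{eq:sums} held, Lemma~\ref{lem:chain} and \eqref{eq:key} would give $\omega\ge2\omega$. So \eqref{eq:sums} fails. By \eqref{eq:pq} the $\lambda_j$ grow geometrically, and the two sums are at most $c\,\omega/\lambda_0$ and $c\,\omega^2/\phi(\lambda_0)$. Hence $\lambda_0\le c\,\omega/R$ or $\phi(\lambda_0)\le c\,\omega^2/(\alpha R^2)$.
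\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Let $\beta:=1/(2\gamma+2)$. Consider one of the regular pairs of Lemma~\ref{lem:approx}, and let $\lambda_0\ge1$. We argue as above with $L_j:=L'(1+2\lambda_j)^\beta$ and $r_j:=2L_j^\gamma\omega/\lambda_j$. By \eqref{eq:beta}, at most $c\,2^{i\beta}$ of the $\lambda_j$ lie in $[2^i,2^{i+1})$. Also $\phi_m(s)\ge\frac12\phi(1)s$ for $s\ge1$ and large $m$. So both sums in \eqref{eq:sums} are at most
\[
C\sum_{2^{i+1}>\lambda_0}2^{i((2\gamma+1)\beta-1)}\le C\lambda_0^{-\beta},
\]
with $C$ independent of $m$. Hence the $\nabla u_m$ are uniformly bounded on $Q$. Since $2\beta<1$, Lemma~\ref{lem:approx}(c) bounds $\nabla u$ on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
The functional $\zeta\mapsto\int_{2B}\phi(|\zeta|)\dx$ is continuous on $L^\phi$. By the chain rule for subdifferentials \cite[Chapter~I]{ET}, $u$ satisfies \eqref{eq:weak} on $2B$ with a time-independent $Z$. By Lemma~\ref{lem:approx} it suffices to treat a stationary regular pair on $\frac74B$.

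Let $\mathcal E:=\fint_{\frac74B}\phi(v)\dx$, let $\lambda_0>0$ be a value of $v$ in $B$, and put $r_j:=2R\,(2L^\gamma\mathcal E/\phi(\lambda_j))^{1/n}$. On a ball of radius $r_j$ in $\frac74B$, the mean of $\phi(v)$ is at most $\frac12L^{-\gamma}\phi(\lambda_j)$. So Lemma~\ref{lem:chain} and \eqref{eq:key} force $\sum r_j>R/4$. This means $\phi(\lambda_0)\le c\,\mathcal E$.
\end{proof}

\section{Solutions that are not assumed to be bounded}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Condition \eqref{eq:crit} always holds for $\nu=n$, so we may assume $\nu\le n$. Then $p:=\frac{2n}{n+\nu}\in[1,2)$, and $s^p\lesssim1+\phi(s)$. Put $w:=|u|$ and $q:=L+1$.

The field $Z$ is a non-negative multiple of $\nabla u$, and $\phi(v)\le|Z|v\le q\phi(v)$. Let $f\ge0$ be smooth, non-decreasing, and constant near $0$ and near $\infty$. Let $H(s):=\int_0^s\tau f(\tau)\,\mathrm d\tau$, and let $0\le\eta\le1$ be smooth with compact support in space. After mollification we may test \eqref{eq:weak} with $f(w)u\eta^q$. The term containing $f'$ is non-negative. By \eqref{eq:pq}, $q\eta^{q-1}|Z|w|\nabla\eta|\le\frac12\eta^q\phi(v)+c\,\phi(w|\nabla\eta|)$. So for almost all $t_1<t_2$ we have, on $(t_1,t_2)\times\Omega$,
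\begin{equation}\label{eq:cacc}
\begin{aligned}
&\sup_t\int H(w)\eta^q\dx+\int\phi(v)f(w)\eta^q\dz\\
&\qquad\lesssim\int H(w)\eta^q\dx\Big|_{t=t_1}+\int\phi(w|\nabla\eta|)f(w)+H(w)|\partial_t\eta|\dz .
\end{aligned}
\end{equation}
By monotone convergence this extends to $f(s)=s^{\sigma-2}\chi_{\{s>k\}}$ with $\sigma\ge2$ and $k\ge0$.

\emph{Step 1: integrability.} Choose $t_1$ with $u(t_1)\in L^\nu_\loc$. In this step all spaces are global in $(t_1,t_2)$ and local in $\Omega$. Suppose that $U:=\phi(w)w^{\sigma-2}\in L^1$ for some $\sigma\in[2,\nu]$. For $\sigma=2$ this holds by Poincar\'e's inequality. Then \eqref{eq:cacc} with $\eta=\eta(x)$ gives $w\in L^\infty(L^\sigma)$ and $\phi(v)w^{\sigma-2}\in L^1$. Since
\[
|\nabla U|\lesssim\frac{\phi(w)}wv\,w^{\sigma-2}\le(\phi(w)+\phi(v))w^{\sigma-2},
\]
we have $U\in L^1(L^{n'})$, and hence $Uw^{\sigma/n}\in L^1$. So we may replace $\sigma$ by $\min\{\nu,\sigma+\sigma/n\}$. After finitely many steps we find $(w^2+\phi(w))w^{\nu-2}\in L^1$.

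\emph{Step 2: boundedness.} Fix $2Q\Subset J\times\Omega$ and $k\ge1$. Put $k_j:=k(2-2^{-j})$, $Q^j:=(1+2^{-j})Q$ and
\[
Y_j:=\int_{Q^j\cap\{w>k_j\}}(w^2+\phi(w))w^{\nu-2}\dz .
\]
Let $k'$ and $Q'$ lie halfway between the levels and cylinders with indices $j$ and $j+1$. Below, $C$ does not depend on $j$ or $k$. From \eqref{eq:cacc} with $f(s)=s^{\nu-2}\chi_{\{s>k_j\}}$ we get, on $Q'$,
\begin{equation}\label{eq:cacc2}
\sup_t\int_{\{w>k'\}}w^\nu\dx+\int_{\{w>k'\}}\phi(v)w^{\nu-2}\dz\le C^{j+1}Y_j .
\end{equation}
Let $\zeta$ be the product of $\min\{1,(w-k')_+/(k_{j+1}-k')\}$ and a spatial cut-off function between $Q^{j+1}$ and $Q'$. Put
\[
U_1:=\zeta\phi(w)w^{\nu-2},\qquad U_2:=\zeta w^{1+(\nu-2)/p}.
\]
On $\{w>k'\}$ we have $v^p+w^p\lesssim\phi(v)+w^2$. So \eqref{eq:cacc2} yields $\int_{Q'}|\nabla U_1|+|\nabla U_2|^p\dz\le C^{j+1}Y_j$. At each time, the inequalities of H\"older and Sobolev give
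\begin{align*}
\int U_1\dx&\lesssim\int|\nabla U_1|\dx\,\Big(\int_{\{w>k'\}}w^\nu\dx\Big)^{1/n},\\
\int U_2^pw^{\nu p/n}\dx&\lesssim\int|\nabla U_2|^p\dx\,\Big(\int_{\{w>k'\}}w^\nu\dx\Big)^{p/n}.
\end{align*}
By the choice of $p$ we have $U_2^pw^{\nu p/n}=\zeta^pw^\nu$. Therefore
\[
Y_{j+1}\le C^{j+1}\big(Y_j^{1+1/n}+Y_j^{1+p/n}\big).
\]
By Step 1, $Y_0\to0$ as $k\to\infty$. For large $k$ it follows that $Y_j\to0$, so $w\le2k$ on $Q$. Theorem~\ref{thm:main} now bounds the gradient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $S_t$ be the $L^2$-gradient flow of $\mathcal E(f):=\int\phi(|\nabla f|)\dx$ for scalar functions on the torus $\R^n/\mathbb Z^n$. We use its standard properties \cite{Bre,BC}. It preserves order, commutes with translations, is a contraction in $L^2$ and in $L^\nu$, and satisfies $\|S_tf-f\|_2^2\le t\,\mathcal E(f)$. By the chain rule for subdifferentials, its orbits satisfy \eqref{eq:weak} for $t>0$.

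For numbers $s_j>0$, $j\ge1$, put $h_j:=(j\phi(s_j))^{1/2}$ and $r_j:=h_j/s_j$. Then
\[
h_j^\nu r_j^n=\big(j\,\phi(s_j)s_j^{-\frac{2n}{n+\nu}}\big)^{\frac{n+\nu}2}.
\]
Since \eqref{eq:crit} fails, we can choose $s_j$ such that $h_j\ge j$ and $h_j^\nu r_j^n\le2^{-j(n+\nu)}$. In particular $r_j\le2^{-j}$. Let $(x_j)$ be dense in the torus and put
\[
f_j:=(h_j-s_j|x-x_j|)_+,\qquad f:=\sum_jf_j\in L^\nu,\qquad u(t):=S_tf .
\]
Then $\|u(t)\|_\nu\le\|f\|_\nu$ and $u(t)\ge S_tf_j$, while
\[
\|S_tf_j-f_j\|_2^2\le c\,t\,\phi(s_j)r_j^n=c\,\tfrac tj\,h_j^2r_j^n .
\]
For fixed $t$ and all large $j$, it follows that $u(t)\ge h_j/4$ on a subset of $B_{r_j}(x_j)$ of positive measure. So $u(t)$ is unbounded on every ball, and then so is $\nabla u(t)$.

If $\nu=\frac{2n}{n-2}$, then $\|\nabla f_j\|_2=c\,(h_j^\nu r_j^n)^{1/\nu}$, so $\nabla f\in L^2$. Translation invariance and the contraction property give $\|\nabla u(t)\|_2\le\|\nabla f\|_2$.
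\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DSS}]
By scaling we may take $R=1$. Put
\[
e(s):=\frac{s^2}\alpha+\phi(s),\qquad
\mu(s):=\min\Big\{\alpha^{\frac{n-2}2}\rho(s),\frac{s^2}\alpha\Big\},\qquad
W:=\frac1\alpha\int_{\frac32Q}e(v)\dz .
\]
The function $\mu$ is continuous and almost increasing, and $\mu(2s)\lesssim\mu(s)$. It suffices to prove $\mu(v)\lesssim W$ on $Q$.

The solution is locally bounded by Theorem~\ref{thm:sharp}(a), with $\nu=\frac{2n}{n-2}$ if $n\ge3$ and $\nu=2$ if $n=2$. By Theorem~\ref{thm:main} on small cylinders, the gradients of the approximations in Lemma~\ref{lem:approx} are uniformly bounded on $\frac32Q$. So Lemma~\ref{lem:approx}(c) and Fatou's lemma reduce the claim to regular pairs. For these it is enough to show that
\begin{equation}\label{eq:goal}
W\le\eps\mu(\lambda)\quad\Longrightarrow\quad v\le2L^\gamma\lambda\ \text{ on }Q
\end{equation}
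for all $\lambda>0$ and a small structural constant $\eps$.

\emph{Step 1: decay of the energy on high levels.} Fix $K=K(L)\ge2$ with $\phi'(Ks)\ge2\phi'(s)$ for all $s$. Put $k_i:=K^i\lambda$, $Q^j:=(\frac54+2^{-j-2})Q$ and
\[
W_j:=\frac1\alpha\int_{Q^j\cap\{v>k_{2j}\}}e(v)\dz .
\]
Let $\eta$ be a cut-off function between $Q^{j+1}$ and $Q^j$. For $i>2j$ set
\[
a_i(t):=\int_{\{v>k_i\}}\eta^2\dx,\qquad d_i(t):=\int_{\{v>k_i\}}(\eta D+|\nabla\eta|)^2\dx .
\]
Theorem~\ref{thm:energy} at the level $k_{2j}$ and summation of geometric series give
\[
k_i^2\sup_ta_i\lesssim4^j\alpha W_j,\quad
\sum_{i>2j}\phi(k_i)\int d_i\dt\lesssim4^j\alpha W_j,\quad
\sum_{i>2j}e(k_i)\int a_i\dt\lesssim\alpha W_j .
\]
Let $\theta:=n'/2$. Lemma~\ref{lem:sob} with $h=\delta=1$ shows that at each time
\[
|\{v>k_{i+1},\ \eta=1\}|\lesssim(a_id_i)^\theta=a_i^{1-\theta}\big(a_i^{2/n}d_i\big)^\theta .
\]
Since $e(s)(\alpha/s^2)^{2/n}\le2\phi(s)\mu(s)^{-2/n}$, we also have
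\[
e(k_i)\,a_i^{2/n}\lesssim\phi(k_i)\big(4^jW_j/\mu(\lambda)\big)^{2/n}.
\]
Multiply the measure estimate by $e(k_i)$, integrate in time, sum over $i>2j$ and apply H\"older's inequality. The result is
\[
W_{j+1}\lesssim16^jW_j\big(W_j/\mu(\lambda)\big)^{\frac1{n-1}} .
\]
For small $\eps$, induction gives $W_j\le16^{-(n-1)j}\eps\mu(\lambda)$. So there is $\sigma>0$ with
\begin{equation}\label{eq:decay}
e(k)\,\big|\tfrac54Q\cap\{v>k\}\big|\lesssim\eps\,(\lambda/k)^\sigma\alpha\,\mu(k)\qquad\text{for all }k\ge\lambda .
\end{equation}

\emph{Step 2: conclusion.} Suppose that $v\ge\lambda_0:=2L^\gamma\lambda$ at some point of $Q$. The radii
\[
r_j:=\tfrac18(j+1)^{-2}\min\big\{1,\sqrt{\alpha\phi(\lambda_j)}/\lambda_j\big\}
\]
satisfy \eqref{eq:sums}, and $e(\lambda_j)|Q_{r_j}^{\lambda_j}|\eqsim(j+1)^{-2n-4}\alpha\mu(\lambda_j)$. Take the cylinder given by Lemma~\ref{lem:chain}. By \eqref{eq:stop} and \eqref{eq:key}, $v$ exceeds $\frac12L^{-\gamma}\lambda_j\ge\lambda$ on a fixed fraction of it. Then \eqref{eq:decay} gives $(j+1)^{-2n-4}\lesssim\eps(\lambda/\lambda_j)^\sigma$. As the $\lambda_j$ grow geometrically, this is impossible for small $\eps$. This proves \eqref{eq:goal}.
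\end{proof}

\end{document}
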